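\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm d}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Fmu}{\langle\mu\rangle_\alpha}
\newcommand{\tq}{\widetilde q}
\newcommand{\tr}{\widetilde r}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\title[Orthonormal Strichartz estimates over fractal time]{A short proof of the orthonormal Strichartz estimates over fractal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41 (primary); 35B45, 42B37, 47B10}
\keywords{Strichartz estimates, orthonormal systems, Frostman measures, singular values}

\begin{document}

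\begin{abstract}
We give a short proof of the theorems of Feng, Lee and Lee on orthonormal
Strichartz estimates with a Frostman measure in time, including the critical
Schr\"odinger estimates and the necessary conditions. A monotone change of
variable replaces the measure by Lebesgue measure. The Lorentz endpoint
follows by applying one elementary singular value count twice, with no
spectral decomposition or absorption argument. A single consequence of
H\"older's inequality then sums over both coefficients and frequencies, in
place of real interpolation. Away from the sharp admissible line, the critical
estimates are obtained for the fractional Schr\"odinger, wave and
Klein--Gordon equations at once.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the propagator $U(t)=e^{it\phi(D)}$ on $\R^d$ in the cases
\begin{equation}\label{cases}
(\phi,\Psi,a,\sigma)=
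\begin{cases}
(|\xi|^a,\ |\xi|,\ a,\ \frac d2),& d\ge1,\ a>0,\ a\ne1,\\
(|\xi|,\ |\xi|,\ 1,\ \frac{d-1}2),& d\ge2,\\
(\langle\xi\rangle,\ \langle\xi\rangle,\ 1,\ \frac{d-1}2),& d\ge2,
\end{cases}
\end{equation}
that is, for the fractional Schr\"odinger, wave and Klein--Gordon equations.
Here $\Psi$ is the Sobolev weight and $\sigma$ is the rate of dispersion. The
classical Strichartz estimates bound $U\Psi(D)^{-s}f$ in $L^q_tL^r_x$ by
$\|f\|_2$; see \cite{KT}. Their orthonormal versions bound the density
$\sum_jn_j|U\Psi(D)^{-s}f_j|^2$ by $\|n\|_{\ell^\beta}$. Any exponent
$\beta>1$ is a gain due to orthogonality.

For Lebesgue time, such estimates originate with Frank--Lewin--Lieb--Seiringer
\cite{FLLS} and Frank--Sabin \cite{FS}. Sobolev data, other dispersion
relations and the case $r=\infty$ were treated in \cite{BHLNS,BLN,BKS}. The
critical exponent $\beta=q/2$ on the sharp admissible line, together with the
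Lorentz endpoint, is due to Hadama--Toyoshima \cite{HT}.

Feng--Lee--Lee \cite{FLL}, building on the scalar theory of Lee--Lee--Roncal
\cite{LLR}, replaced $\rd t$ by a Frostman measure. They also reached
$\beta=q/2$ for non-sharp Schr\"odinger pairs. For Lebesgue time, Gong
\cite{Gong} has since extended this to fractional Schr\"odinger equations, and
Gong--Hadama--Toyoshima \cite{GHT} have settled the remaining boundary cases
for the Schr\"odinger equation.

In this paper we prove the main theorems of \cite{FLL} by a shorter and more
elementary argument. No orthonormal Strichartz estimate is assumed.

\subsection{Strichartz estimates over fractal time}
Let $0<\alpha\le1$, and let $\mu$ be a nonzero Borel measure on $\R$ with
bounded support such that
\begin{equation}\label{frostman}
\Fmu:=\sup_{t\in\R,\ \delta>0}\delta^{-\alpha}\mu((t-\delta,t+\delta))<\infty.
\end{equation}
One of the necessary conditions also requires
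\begin{equation}\label{lower}
\mu((t-\delta,t+\delta))\gtrsim\delta^\alpha,\qquad t\in\supp\mu,\quad0<\delta\le1.
\end{equation}
Put $\kappa=\sigma/\alpha$, so that $\kappa\ge\frac12$. We identify a pair
$(q,r)\in[2,\infty]^2$ with the point $Z=(\frac1r,\frac1q)$. It is
\emph{admissible} if $\frac1q\le\kappa(\frac12-\frac1r)$, and \emph{sharp} if
equality holds. Define
\[
s(Z)=\frac d2-\frac dr-\frac{a\alpha}q,\qquad
\frac1{\beta_\sigma(Z)}=\frac\alpha{\sigma q}+\frac2r,
\]
and set $O=(0,0)$, $C=(\frac12,0)$, $D=(0,\frac12)$,
\[
A=\Big(\frac{2\kappa-1}{2(2\kappa+1)},\frac\kappa{2\kappa+1}\Big),\qquad
E=\Big(\frac{\kappa-1}{2\kappa},\frac12\Big)\quad(\kappa\ge1).
\]
The points $C,A,E$ are sharp. If $\kappa\ge1$, the segment $[O,A]$ cuts the
admissible region into the closed convex sets $OAC$ and $ODEA$, and $E=D$
when $\kappa=1$. We have $\beta_\sigma=q/2$ on $[O,A]$,
$\beta_\sigma<\frac12\min\{q,r\}$ in $\operatorname{int}OAC$, and $q\le r$ on
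$ODEA$.

\subsection{Strichartz estimates for orthonormal families}
The estimate in question is
\begin{equation}\label{main}
\Big\|\sum_jn_j|U\Psi(D)^{-s}f_j|^2\Big\|_{L^{q/2}_t(\rd\mu;L^{r/2}_x)}
\lesssim\Fmu^{2/q}\|n\|_{\ell^\beta},\qquad s=s(Z),
\end{equation}
for all orthonormal families $(f_j)$ in $L^2(\R^d)$. Equivalently, one may
drop $\Psi(D)^{-s}$ and take families orthonormal in $\dot H^s$, or in $H^s$
for the Klein--Gordon equation. In Theorems~\ref{thm-main} and~\ref{thm-crit}
the implicit constants depend only on the flow, $d$, $\alpha$ and the
exponents.

\begin{thm}[The three equations]\label{thm-main}
Assume \eqref{frostman}, and consider any of the cases \eqref{cases}.
\begin{enumerate}
\item If $Z\in\operatorname{int}OAC\cup(A,C]$, then \eqref{main} holds with
$\beta=\beta_\sigma(Z)$.
\item If $\alpha\le\sigma$ and $Z\in ODEA\setminus\{O,D\}$, then \eqref{main}
holds for $1\le\beta<q/2$ when $q>2$, and for $\beta=1$ when $q=2$.
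\end{enumerate}
For the Klein--Gordon equation, any $s\ge s(Z)$ is allowed.
\end{thm}

This contains the estimates of \cite[Theorems 1.3, 1.7 and 1.8]{FLL}. The
hypothesis $d/r+a/q<d$ made there is not needed in our formulation. Next,
write $\|n\|_{\ell^{\beta,1}}=\sum_{j\ge1}j^{1/\beta-1}n_j^*$, where $n^*$ is
the decreasing rearrangement of $|n|$.

\begin{thm}[Critical estimates]\label{thm-crit}
Assume \eqref{frostman}.
\begin{enumerate}
\item If $a=2$ and $d>\alpha$, then \eqref{main} holds at $Z=A$ with
$\ell^{q/2,1}$ in place of $\ell^\beta$.
\item Let $\alpha<\sigma$, $Z\in ODEA\setminus[O,A]$ and $r<\infty$. If $a=2$,
or if $Z$ is not sharp, then \eqref{main} holds with $\beta=q/2$.
\item If $\alpha<\sigma$, $2<q<\infty$ and $r=\infty$, then \eqref{main} holds
with $\ell^{q/2,1}$ in place of $\ell^\beta$.
\end{enumerate}
\end{thm}

For $a=2$, the range in (2) consists of the admissible pairs with
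$dq/(d-\alpha)<r<\infty$, and the theorem contains \cite[Theorem 1.5]{FLL}.
Parts (2) and (3) also cover the other flows, and (3) has the strong time
norm in place of the weak one. For Lebesgue time, these improvements are
known from \cite{Gong} (part (2), fractional Schr\"odinger) and \cite{GHT}
(part (3), $a=2$). The sharpness assertions of \cite{FLL} are as follows.

\begin{thm}[Necessary conditions]\label{thm-nec}
Assume \eqref{frostman}, and suppose that \eqref{main} holds at some
$Z\in[0,\frac12]^2$. Then
\begin{enumerate}
\item $\beta\le\beta_{d/2}(Z)$;
\item $\beta\le q/2$, provided that $\mu$ also satisfies \eqref{lower}.
\end{enumerate}
\end{thm}

The proofs differ from the earlier ones in three respects.

First, we parametrize time by the quantile function of $\mu$. This turns $\mu$
into Lebesgue measure and the rate $\sigma$ into $\kappa$. The classical
Keel--Tao and Hardy--Littlewood--Sobolev inequalities then replace their
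fractal versions.

Second, at $A$ we keep the level sets and the near--far splitting of
\cite{HT}, but treat the near part differently. In \cite{HT} and \cite{FLL}
it is decomposed into spectral bands, and a trace is absorbed at a nearly
extremal spectral scale. We observe that each near block is a product of two
factors. The energy estimate bounds one of them. The other involves a single
level set, whose singular values can be counted in two lines. The count is
in the manner of Cwikel \cite{Cw}, and the use of an easier estimate on short
intervals is modelled on \cite{KT}.

Third, we pass from annular to global estimates. This scheme, and the use of
the pinching inequality in it, follow \cite{BHLNS} and \cite{Gong}. The
summation in \cite{Gong} uses duality, bilinear real interpolation, the
Lions--Peetre identity and vector-valued Littlewood--Paley theory. We use only
Lemma~\ref{lem-sum}. The same lemma handles $(A,E]$, the interior of $OAC$
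and the subcritical range on $r=\infty$. In particular, Lieb's inequality, the
asymmetric Hilbert--Schmidt estimates and the interpolation with varying
Sobolev order in \cite{FLL} are not needed.

Thus Theorem~\ref{thm-crit} rests on the dispersive estimate, the scalar
Keel--Tao theorem and elementary inequalities. Theorem~\ref{thm-main} needs
in addition one analytic interpolation, on $(A,C]$. That step is the argument
of \cite{FS,BLN}, and we claim no novelty for it. We do not discuss the
supplementary results of \cite{FLL} for $\sigma<\alpha$ outside the range of
Theorem~\ref{thm-main}(1).

\subsection*{Organization}
Section~\ref{sec-prelim} contains the change of time and two consequences of
H\"older's inequality. Section~\ref{sec-sharp} treats sharp pairs.
Section~\ref{sec-nonsharp} carries out the summation over frequencies and
completes the proofs of Theorem~\ref{thm-main} and Theorem~\ref{thm-crit}(2).
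Theorem~\ref{thm-crit}(3) is proved in Section~\ref{sec-infty}, and
Theorem~\ref{thm-nec} in Section~\ref{sec-nec}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Densities and Schatten norms}
Multiplying $\mu$ by a constant, we assume that $\Fmu=1$. We write
$\|\cdot\|_Z$ for the $L^{q/2}L^{r/2}$ norm. The time measure is $\rd\mu$ for
functions of $t$, and Lebesgue measure for functions of the variable $u$
introduced below. The Schatten norm $\|\cdot\|_{\Sch^\beta}$ is the
$\ell^\beta$ norm of the singular values; see \cite{Simon} for the standard
facts that we use.

By monotone convergence it suffices to consider finite families with
$n_1\ge n_2\ge\dots\ge0$. For $\gamma=\sum_jn_j|f_j\rangle\langle f_j|$ and a
linear map $T$ from $L^2$ to functions of time and space, put
\[
\rho(T,\gamma)=\sum_jn_j|Tf_j|^2.
\]
This is linear in $\gamma$, and it can be computed from any such
representation of $\gamma$, orthonormal or not. Hence, for bounded $B$,
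\begin{equation}\label{ideal}
\rho(TB,\gamma)=\rho(T,B\gamma B^*),\qquad
\|B\gamma B^*\|_{\Sch^\beta}\le\|B\|^2\|\gamma\|_{\Sch^\beta}.
\end{equation}
The same bound holds for the Lorentz norms. Taking
$B=\langle D\rangle^{s(Z)-s}$ gives the last assertion of
Theorem~\ref{thm-main}.

We may also assume that the $\widehat f_j$ have compact support in
$\R^d\setminus\{0\}$. Indeed, the rank-one estimate for such data extends
$U\Psi(D)^{-s}$ to a bounded map $L^2\to L^q(\rd\mu;L^r)$, which agrees with
the distributional definition because $s(Z)<d/2$. One then applies
\eqref{ideal} to the Fourier projections onto an exhausting sequence of
annuli.

\subsection{A change of time}
\begin{lem}\label{lem-time}
Let $I=(0,\mu(\R))$. There is a nondecreasing map $\theta:I\to\R$ which
pushes Lebesgue measure forward to $\mu$ and satisfies
\begin{equation}\label{expand}
|u-v|\le|\theta(u)-\theta(v)|^\alpha,\qquad u,v\in I.
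\end{equation}
\end{lem}
\begin{proof}
Let $\theta(u)=\min\{t:\mu((-\infty,t])\ge u\}$. Then $\theta(u)\le t$ if and
only if $u\le\mu((-\infty,t])$, which gives the first assertion. Since
$\theta$ maps $[u,v]$ into $[\theta(u),\theta(v)]$, we obtain
$v-u\le\mu([\theta(u),\theta(v)])\le|\theta(v)-\theta(u)|^\alpha$.
\end{proof}

\subsection{Dispersive estimates}
Call a strongly measurable family $T(u)$, $u\in\R$, of operators on
$L^2(\R^d)$ \emph{dispersive} if
\begin{equation}\label{disp}
\|T(u)\|_{2\to2}\le1,\qquad\|T(u)T(v)^*\|_{1\to\infty}\lesssim|u-v|^{-\kappa}.
\end{equation}
We write $Tf(u,x)=T(u)f(x)$. By \eqref{expand}, the family
$\ind_I(u)U(\theta(u))$ is dispersive when $a=2$.

For the annular families, fix $\psi\in C_c^\infty(0,\infty)$ with
$0\le\psi\le1$ and $\psi=1$ on $[1,2]$. Let $P_k=\psi(2^{-k}\Psi(D))$, where
$k\in\mathbb Z$, and $k\ge0$ in the Klein--Gordon case. After rescaling, the
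Hessian of $\phi$ has at least $2\sigma$ eigenvalues bounded away from zero,
so stationary phase gives the standard bound
\[
\|U(t)P_k^2\|_{1\to\infty}\lesssim2^{kd}(1+2^{ak}|t|)^{-\sigma}.
\]
Define
\[
T_k(u)f(x)=2^{-kd/2}\,\ind_I(u_k)\,[U(\theta(u_k))P_kf](2^{-k}x),\qquad u_k=2^{-ka\alpha}u.
\]
By \eqref{expand}, $T_k$ is dispersive uniformly in $k$, even with
$(1+|u-v|)^{-\kappa}$ in \eqref{disp}. Changing variables, we find
\begin{equation}\label{scale}
\|\rho(UP_k,\gamma)\|_Z=2^{2ks(Z)}\|\rho(T_k,\gamma)\|_Z.
\end{equation}

The theorem of Keel and Tao \cite[Theorem 1.2]{KT} states that a dispersive
family maps $L^2$ boundedly into $L^q_uL^r_x$ for every sharp pair with
$(q,r,\kappa)\ne(2,\infty,1)$. With the decay $(1+|u-v|)^{-\kappa}$, the same
holds for all admissible pairs, with the same exception. For these pairs the
triangle inequality gives
\begin{equation}\label{KT}
\|\rho(T,\gamma)\|_Z\lesssim\|\gamma\|_{\Sch^1}.
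\end{equation}

In Section~\ref{sec-AC}, and only there, we use the oscillatory integral
estimates of \cite[Propositions 3, 4 and 6]{BLN}. Put $b=d-a\sigma$. There is
$M$ such that, for all $y\in\R$ and $\chi\in C_c^\infty(\R^d\setminus\{0\})$,
\begin{equation}\label{osc}
|y|\,\|U(t)\Psi(D)^{-b(1+iy)}\chi(D)\|_{1\to\infty}
\lesssim\|\check\chi\|_1(1+|y|)^M|t|^{-\sigma}.
\end{equation}
In \cite{BLN} the cutoff is a dilate of a fixed bump function; the form
\eqref{osc} follows by convolution with $\check\chi$. Note that
$s(Z)=b(\frac12-\frac1r)$ for sharp $Z$, and that $b=0$ exactly when $a=2$.

\subsection{Two consequences of H\"older's inequality}
\begin{lem}\label{lem-convex}
For fixed $T$, the set of $(Z,1/\beta)\in[0,\frac12]^2\times[0,1]$ such that
$\|\rho(T,\gamma)\|_Z\lesssim\|\gamma\|_{\Sch^\beta}$ is convex. At a convex
combination, the constant is at most the corresponding geometric mean.
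\end{lem}
\begin{proof}
Let $(Z,1/\beta)=(1-\vartheta)(Z_0,1/\beta_0)+\vartheta(Z_1,1/\beta_1)$ and
$\|n\|_{\ell^\beta}=1$. Then
\[
\sum_jn_j|Tf_j|^2\le\Big(\sum_jn_j^{\beta/\beta_0}|Tf_j|^2\Big)^{1-\vartheta}
\Big(\sum_jn_j^{\beta/\beta_1}|Tf_j|^2\Big)^{\vartheta},
\]
where $\infty/\infty$ is read as $1$. Apply H\"older's inequality in space
and in time.
\end{proof}

The next proof, which expands an integer power, is a familiar device from
refined Sobolev and Strichartz inequalities; compare \cite{KV}.

\begin{lem}\label{lem-sum}
Let $Z$ be the midpoint of $Z_+,Z_-\in[0,\frac12]^2$. Let $\varepsilon\ne0$,
$1\le\beta<\infty$ and $2\beta\le\min\{q,r\}$. If finitely many functions
$\rho_k\ge0$ satisfy $\|\rho_k\|_{Z_\pm}\le2^{\pm\varepsilon k}c_k$, then
\[
\Big\|\sum_k\rho_k\Big\|_Z\le\Big\|\Big(\sum_k\rho_k^{1/2}\Big)^2\Big\|_Z
\lesssim\|c\|_{\ell^\beta}.
\]
\end{lem}
\begin{proof}
We may take $\varepsilon>0$. Fix an integer $m\ge2\beta$. Pointwise,
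\[
\Big(\sum_k\rho_k^{1/2}\Big)^{2\beta}\le\Big(\sum_k\rho_k^{\beta/m}\Big)^m
\le m!\sum_{k_1\le\dots\le k_m}(\rho_{k_1}\cdots\rho_{k_m})^{\beta/m}.
\]
H\"older's inequality gives $\|\rho_k\|_Z\le c_k$. Using it again, with
$\rho_{k_1}$ measured at $Z_+$, $\rho_{k_m}$ at $Z_-$ and the other factors at
$Z$, we get
\[
\|(\rho_{k_1}\cdots\rho_{k_m})^{1/m}\|_Z\le2^{-\varepsilon(k_m-k_1)/m}\max_ic_{k_i}.
\]
Since $L^{q/(2\beta)}L^{r/(2\beta)}$ is a normed space, it follows that
\[
\Big\|\Big(\sum_k\rho_k^{1/2}\Big)^2\Big\|_Z^\beta
\le m!\sum_{i=1}^m\ \sum_{k_1\le\dots\le k_m}2^{-\varepsilon\beta(k_m-k_1)/m}c_{k_i}^\beta.
\]
For fixed $k_i$, at most $(2L+1)^{m-1}$ tuples have $k_m-k_1=L$. The right
side is therefore $O(\sum_kc_k^\beta)$.
\end{proof}

\section{Sharp admissible pairs}\label{sec-sharp}

\subsection{The segment $(A,C]$}\label{sec-AC}
\begin{prop}\label{prop-AC}
If $Z\in(A,C]$, then \eqref{main} holds with $\beta=\beta_\sigma(Z)$.
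\end{prop}
\begin{proof}
At $C$ this is the unitarity of $U(t)$. Otherwise put
$1/\tq=1/2-1/q$ and $1/\tr=1/2-1/r$. Then
\[
2\kappa+1<\tr<\infty,\qquad1/q=\kappa/\tr,\qquad s=b/\tr,\qquad\beta'=\tr.
\]
Choose $\chi\in C_c^\infty(\R^d\setminus\{0\})$ with $0\le\chi\le1$,
$\|\check\chi\|_1\lesssim1$ and $\chi=1$ on the supports of the
$\widehat f_j$; a difference of two dilates of a bump function will do. Let
$S(u)=U(\theta(u))\Psi(D)^{-s}\chi(D)^{1/2}$ for $u\in I$. For $W\ge0$,
\[
\iint\rho(S,\gamma)W^2\,\rd x\,\rd u=\Tr(\gamma S^*W^2S)
\le\|\gamma\|_{\Sch^\beta}\|WSS^*W\|_{\Sch^{\tr}}.
\]
By duality it suffices to prove $\|WSS^*W\|_{\Sch^{\tr}}\lesssim1$ when $W$ is
a nonnegative step function with $\|W\|_{L^{\tq}_uL^{\tr}_x}=1$.

Let $\nu=2\kappa/(\tr-1)\in(0,1)$ and $w(u)=\|W(u)\|_{\tr}$. On $\{W>0\}$ put
\[
W_z=w^{\tq(2-2\nu+\nu z)/4}(W/w)^{\tr z/2},
\]
and put $W_z=0$ elsewhere. Then $W_{2/\tr}=W$. For $\delta>0$, let
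$\mathcal T_z$ be the operator on $L^2(I;L^2_x)$ with kernel
\[
(z-1)\ind_{|u-v|>\delta}|u-v|^{\nu(\tr z/2-1)}\,
W_z(u)U(\theta(u)-\theta(v))\Psi(D)^{-bz}\chi(D)W_z(v).
\]
This family is analytic and grows at most linearly in $0\le\Re z\le1$. By the
Hardy--Littlewood--Sobolev inequality, the form
\[
H(g,h)=\iint|u-v|^{-\nu}g(u)h(v)\,\rd u\,\rd v
\]
is bounded on $L^{2/(2-\nu)}\times L^{2/(2-\nu)}$.

For $z=iy$ we have $\|W_z(u)\|_\infty\le w_0(u):=w(u)^{\tq(1-\nu)/2}$, and
$w_0$ is a unit vector in $L^{2/(1-\nu)}$. Hence
\[
|\langle\mathcal T_{iy}g,h\rangle|\le(1+|y|)H\big(w_0\|h\|_{L^2_x},w_0\|g\|_{L^2_x}\big)
\lesssim(1+|y|)\|g\|_2\|h\|_2.
\]
For $z=1+iy$ we have $\|W_z(u)\|_2^2=w_1(u):=w(u)^{\tq(2-\nu)/2}$, and $w_1$
is a unit vector in $L^{2/(2-\nu)}$. Since $\nu(\tr-2)-2\kappa=-\nu$, the
bounds \eqref{osc} and \eqref{expand} give
\[
\|\mathcal T_{1+iy}\|_{\Sch^2}^2\lesssim(1+|y|)^{2M}H(w_1,w_1)\lesssim(1+|y|)^{2M}.
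\]
Complex interpolation in Schatten classes \cite[Theorem 2.9]{Simon}, applied
to $e^{z^2}\mathcal T_z$, yields
$\|\mathcal T_{2/\tr}\|_{\Sch^{\tr}}\lesssim1$ uniformly in $\delta$. As
$\delta\to0$, $\mathcal T_{2/\tr}$ converges in operator norm to
$(2/\tr-1)WSS^*W$, and the bound passes to the limit.
\end{proof}

\subsection{The Lorentz endpoint at $A$}
The following is the endpoint theorem of \cite{HT}, without the assumption of
continuity in time.

\begin{prop}\label{prop-A}
Let $\kappa>\frac12$, let $T$ be dispersive, and put $p=2\kappa+1$. Then
\[
\|\rho(T,\gamma)\|_A\lesssim\|n\|_{\ell^{p',1}}.
\]
Here $q/2=p'$ and $r/2=(p/2)'$ at $A$.
\end{prop}

For a bounded operator $S$, let $\cN(\lambda;S)$ be the number of its singular
values exceeding $\lambda$, that is, the least rank of an operator $R$ with
$\|S-R\|\le\lambda$. We use the standard facts
\begin{gather*}
\cN(\lambda+\lambda';S+S')\le\cN(\lambda;S)+\cN(\lambda';S'),\qquad
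\cN(\lambda;S)\le\lambda^{-2}\|S\|_{\Sch^2}^2,\\
\cN(\lambda\|B\|;SB)\le\cN(\lambda;S),\qquad
\cN(\lambda;S)=\cN(\lambda;S^*)=\cN(\lambda^2;SS^*).
\end{gather*}
Operators with pairwise orthogonal domains and pairwise orthogonal ranges are
called \emph{orthogonal blocks}. The norm of their sum is the largest of
their norms, while $\cN(\lambda;\cdot)$ and $\|\cdot\|_{\Sch^2}^2$ are
additive.

\begin{proof}
For a bounded measurable $G\subset\R^{1+d}$, let
$e_G(u)=|\{x:(u,x)\in G\}|$. Given two such sets and $\tau>0$, write
\begin{equation}\label{split}
\ind_GTT^*\ind_{G'}=F+\sum_{i=-1}^1\sum_J(\ind_G\ind_{J+i\tau}T)(\ind_{G'}\ind_JT)^*,
\end{equation}
where $J$ runs over the time intervals $[l\tau,(l+1)\tau)$, $l\in\mathbb Z$.
The kernel of the far part $F$ vanishes for $|u-v|<\tau$. Hence \eqref{disp}
and Young's inequality give
\begin{equation}\label{basic}
\|\ind_JT\|\le\tau^{1/2},\qquad
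\|F\|_{\Sch^2}^2\lesssim\tau^{2-p}\|e_G\|_2\|e_{G'}\|_2,
\end{equation}
because $\int_\tau^\infty u^{-2\kappa}\,\rd u\sim\tau^{2-p}$.

\emph{Step 1: one set.} Take $G'=G$. For each $i$, the sum over $J$ in
\eqref{split} consists of orthogonal blocks of norm at most $\tau$. So
$\cN(4\tau;\ind_GTT^*\ind_G)\le\cN(\tau;F)\lesssim\tau^{-p}\|e_G\|_2^2$, that
is,
\begin{equation}\label{oneset}
\cN(\lambda;\ind_GT)\lesssim\lambda^{-2p}\|e_G\|_2^2,\qquad\lambda>0.
\end{equation}

\emph{Step 2: many sets.} Let $V=\sum_k2^k\ind_{G_k}$ be a finite sum with
disjoint bounded sets $G_k$. Put $g_k=2^{kp/2}e_{G_k}$, so that
\[
\Lambda:=\sum_k\|g_k\|_2^2\le\Big\|\sum_kg_k\Big\|_2^2=\|V\|_{L^p_uL^{p/2}_x}^p.
\]
We have $V^{1/2}TT^*V^{1/2}=\sum_{m\in\mathbb Z}S_m$, where
\[
S_m=\sum_k2^{k+m/2}\ind_{G_{k+m}}TT^*\ind_{G_k},\qquad S_{-m}=S_m^*.
\]
Fix $m\ge0$, and apply \eqref{split} to the $k$th term with
$\tau=\tau_k=2^{-k-m/4}$. This gives $S_m=F_m+\sum_{i=-1}^1N_{m,i}$. The far
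parts are orthogonal blocks, so by \eqref{basic}
\begin{equation}\label{far}
\|F_m\|_{\Sch^2}^2\lesssim\sum_k2^{(2k+m)(1-p/2)}\tau_k^{2-p}\|g_{k+m}\|_2\|g_k\|_2
\le2^{-m(p-2)/4}\Lambda.
\end{equation}
The operator $N_{m,i}$ is the sum over $k$ and $J$ of the orthogonal blocks
\[
B_{k,J}=2^{k+m/2}(\ind_{G_{k+m}}\ind_{J+i\tau_k}T)(\ind_{G_k}\ind_JT)^*.
\]
The second factor has norm at most $\tau_k^{1/2}$. Applying \eqref{oneset} to
the first factor, we obtain
\[
\cN(\lambda;B_{k,J})\lesssim\lambda^{-2p}(2^{2k+m}\tau_k)^p\int_{J+i\tau_k}e_{G_{k+m}}^2
=\lambda^{-2p}2^{-mp/4}\int_{J+i\tau_k}g_{k+m}^2.
\]
Summing over $J$ and $k$ gives
\begin{equation}\label{near}
\cN(\lambda;N_{m,i})\lesssim\lambda^{-2p}2^{-mp/4}\Lambda.
\end{equation}
Since $p>2$, both \eqref{far} and \eqref{near} decay geometrically in $m$.
Taking $\lambda=2^{-\eta m}$ with $\eta=\eta(p)>0$ small, we get
\[
\cN(4\cdot2^{-\eta|m|};S_m)\lesssim2^{-\eta|m|}\Lambda,\qquad m\in\mathbb Z.
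\]
Summing over $m$, with $c_0=4\sum_m2^{-\eta|m|}$, we conclude that
\begin{equation}\label{count}
\cN(c_0;T^*VT)=\cN(c_0;V^{1/2}TT^*V^{1/2})\lesssim\|V\|_{L^p_uL^{p/2}_x}^p.
\end{equation}

\emph{Step 3: duality.} Let $V\ge0$ be any simple function of bounded support,
and let $\lambda>0$. Round the nonzero values of $V/\lambda$ up to powers of
two. By \eqref{count} and the min--max principle,
$\cN(c_0\lambda;T^*VT)\lesssim\lambda^{-p}\|V\|^p$, where $\|V\|$ denotes the
$L^p_uL^{p/2}_x$ norm. So the $j$th singular value of $T^*VT$ is
$O(j^{-1/p}\|V\|)$, and
\[
\iint\rho(T,\gamma)V\,\rd x\,\rd u=\Tr(\gamma T^*VT)\lesssim\|V\|\sum_jj^{-1/p}n_j.
\]
Taking the supremum over $\|V\|\le1$ finishes the proof.
\end{proof}

\subsection{The segment $[A,E]$}
\begin{prop}\label{prop-AE}
Let $T$ be dispersive. Then
$\|\rho(T,\gamma)\|_Z\lesssim\|\gamma\|_{\Sch^\beta}$ in the following cases:
\begin{enumerate}
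\item $\kappa\ge1$, $Z\in[A,E)$ and $1\le\beta<q/2$;
\item $\kappa>1$, $Z\in(A,E]$ and $\beta=q/2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) At $A$, every $\beta<p'$ is allowed, since
$\ell^\beta\subset\ell^{p',1}$. On $(A,E)$, \eqref{KT} gives $\beta=1$, and
$1-2/q\to0$ as the point approaches $E$. So the affine function
$1/\beta-2/q$ can be made arbitrarily small at both ends of a segment
containing $Z$. Lemma~\ref{lem-convex} gives the claim.

(2) At $E$ this is \eqref{KT}. If $\gamma$ is a projection of rank $L$, then
$\|\rho(T,\gamma)\|_Z\lesssim L^{2/q}$ at $A$ and at $E$, and hence on all of
$[A,E]$ by H\"older's inequality. Now let $Z$ be the midpoint of distinct
points $Z_\pm\in[A,E]$. For general $\gamma$ put
\[
\rho_k=\sum_{2^k\le j<2^{k+1}}n_j|Tf_j|^2,\qquad c_k=2^{2k/q}n_{2^k}.
\]
Then $\|\rho_k\|_{Z_\pm}\lesssim2^{2k/q_\pm}n_{2^k}=2^{\pm\varepsilon k}c_k$
with $\varepsilon\ne0$. Since $q\le r$, Lemma~\ref{lem-sum} gives
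$\|\rho(T,\gamma)\|_Z\lesssim\|c\|_{\ell^{q/2}}\lesssim\|n\|_{\ell^{q/2}}$.
\end{proof}

When $a=2$, we have $s(Z)=0$ for sharp $Z$. Applying
Propositions~\ref{prop-A} and~\ref{prop-AE} to $T(u)=\ind_I(u)U(\theta(u))$
therefore proves Theorem~\ref{thm-crit}(1). It also proves
Theorems~\ref{thm-main}(2) and~\ref{thm-crit}(2) for $a=2$ and sharp $Z$.

\section{Non-sharp admissible pairs}\label{sec-nonsharp}

\subsection{Annular estimates}
Let $\Omega$ be the set of $(Z,1/\beta)$ for which
$\|\rho(T_k,\gamma)\|_Z\lesssim\|\gamma\|_{\Sch^\beta}$ holds uniformly in $k$.
It is convex by Lemma~\ref{lem-convex}, and one may always decrease $\beta$.

\begin{lem}\label{lem-annular}
We have $(Z,1/\beta)\in\Omega$ in the following cases:
\begin{enumerate}
\item $Z\in OAC\setminus[O,A]$ and $\beta=\beta_\sigma(Z)$;
\item $\kappa\ge1$, $Z\in ODEA$, $q>2$ and $1\le\beta<q/2$;
\item $\kappa>1$, $Z\in ODEA\setminus(O,A]$ and $\beta=q/2$.
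\end{enumerate}
\end{lem}
\begin{proof}
Bessel's inequality gives
$\sum_j|T_kf_j(u,x)|^2\le\|T_k(u)\|_{2\to\infty}^2\lesssim1$, so
$(O,0)\in\Omega$.

(1) On $(A,C]$, use Proposition~\ref{prop-AC}, \eqref{ideal} with
$B=\Psi(D)^sP_k$, and \eqref{scale}. Since $1/\beta_\sigma$ is linear in $Z$,
the rest follows by taking convex combinations with $(O,0)$.

(2) Proposition~\ref{prop-AE}(1) covers $[A,E)$. Its proof, with $O$ and $D$
in place of $A$ and $E$, covers $[O,D)$. The convex hull of these two segments
is the stated set.

(3) The claim holds at $O$, at $D$ by \eqref{KT}, and on $(A,E]$ by
Proposition~\ref{prop-AE}(2). The convex hull of these points is
$ODEA\setminus(O,A]$.
\end{proof}

\subsection{Summation over frequencies}
Fix $Z$ and $s=s(Z)$. Let $\Pi_k$ be the Fourier projection onto
$\{2^k\le\Psi(\xi)<2^{k+1}\}$, and put
\[
\gamma_k=\Pi_k\gamma\Pi_k,\qquad\rho=\rho(U\Psi(D)^{-s},\gamma),\qquad
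\rho_k=\rho(U\Psi(D)^{-s},\gamma_k).
\]
Only finitely many $\gamma_k$ are nonzero. We have
\begin{equation}\label{pinch}
\rho^{1/2}\le\sum_k\rho_k^{1/2},\qquad
\sum_k\|\gamma_k\|_{\Sch^\beta}^\beta\le\|\gamma\|_{\Sch^\beta}^\beta\quad(1\le\beta<\infty).
\end{equation}
The first inequality is the triangle inequality in $\ell^2_j$. For the second,
note that the eigenvectors of all the $\gamma_k$ with nonzero eigenvalues form
one orthonormal system. The eigenvalue of such a vector $e$ is
$\langle\gamma e,e\rangle$, and
$\langle\gamma e,e\rangle^\beta\le\langle\gamma^\beta e,e\rangle$ by Jensen's
inequality.

Since $P_k\Pi_k=\Pi_k$ and $\|\Psi(D)^{-s}\Pi_k\|\lesssim2^{-ks}$, the
relations \eqref{ideal} and \eqref{scale} show that
\begin{equation}\label{piece}
\|\rho_k\|_Y\lesssim2^{2k(s(Y)-s)}\|\gamma_k\|_{\Sch^\beta}\qquad\text{whenever }(Y,1/\beta)\in\Omega.
\end{equation}

\begin{prop}\label{prop-global}
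Let $1\le\beta<\infty$ and $2\beta\le\min\{q,r\}$. Suppose that $Z$ is the
midpoint of points $Z_\pm$ with $(Z_\pm,1/\beta)\in\Omega$ and
$s(Z_+)\ne s(Z_-)$. Then \eqref{main} holds at $Z$.
\end{prop}
\begin{proof}
The function $s(\cdot)$ is affine. So \eqref{piece} with $Y=Z_\pm$ is the
hypothesis of Lemma~\ref{lem-sum}, with
$c_k\sim\|\gamma_k\|_{\Sch^\beta}$. Now use \eqref{pinch}.
\end{proof}

It remains to choose $Z_\pm$. Below, $\eta>0$ is small. The condition
$2\beta\le\min\{q,r\}$ holds in every case, by the remarks following the
definition of $A$ and $E$.

\begin{proof}[Proof of Theorem~\ref{thm-crit}(2)]
Sharp pairs with $a=2$ were treated in Section~\ref{sec-sharp}. For non-sharp
$Z$ take $Z_\pm=Z\pm(\eta,0)$. These points lie in $ODEA\setminus[O,A]$ and
have the same $q$ but different values of $s(\cdot)$. Apply
Lemma~\ref{lem-annular}(3) and Proposition~\ref{prop-global}.
\end{proof}

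\begin{proof}[Proof of Theorem~\ref{thm-main}]
(1) Proposition~\ref{prop-AC} covers $(A,C]$. For
$Z\in\operatorname{int}OAC$ take $Z_\pm=Z\pm\eta(1,-2\kappa)$. Then
$\beta_\sigma(Z_\pm)=\beta_\sigma(Z)$ and
$s(Z_\pm)-s(Z)=\pm\eta(2a\sigma-d)$. The number $2a\sigma-d$ equals $(a-1)d$
or $-1$, so it is not zero. Apply Lemma~\ref{lem-annular}(1) and
Proposition~\ref{prop-global}.

(2) Let $q>2$ and $1\le\beta<q/2$. If $Z$ is not sharp, take
$Z_\pm=(1\pm\eta)Z$. These points lie in $ODEA$, satisfy $\beta<q_\pm/2$, and
have different values of $s(\cdot)$ because $Z\ne O$. So
Lemma~\ref{lem-annular}(2) and Proposition~\ref{prop-global} apply. This
includes the case $r=\infty$.

If $Z$ is sharp, we may assume $a\ne2$, so that $s(\cdot)$ is not constant on
the sharp line. Take $Z_\pm$ on that line, close to $Z$. Then
$(Z_\pm,1/\beta)\in\Omega$ by Lemma~\ref{lem-annular}(2), except that for
$Z=A$ one of the points lies in $(A,C)$. For that point use
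Lemma~\ref{lem-annular}(1) and $\beta<q/2=\beta_\sigma(A)$.
Proposition~\ref{prop-global} applies again.

Finally let $q=2$, so that $\kappa>1$ and $r<\infty$. Since $\beta=1$, it
suffices to consider $\gamma$ of rank one. The scalar Littlewood--Paley and
Minkowski inequalities give $\|\rho\|_Z\lesssim\sum_k\|\rho_k\|_Z$. By
Lemma~\ref{lem-annular}(3) and \eqref{piece} with $Y=Z$, this is
$O(\sum_k\Tr\gamma_k)=O(\Tr\gamma)$.
\end{proof}

\section{The boundary \texorpdfstring{$r=\infty$}{r=infinity}}\label{sec-infty}

We prove Theorem~\ref{thm-crit}(3) by balancing low and high frequencies at
each fixed time. This is Hedberg's method \cite{He}, which is also used in
\cite{GHT}.

First let $\gamma$ be a projection of rank $L$. In the notation of
Section~\ref{sec-nonsharp}, put $h_k(t)=\|\rho_k(t)\|_\infty^{1/2}$ and
$\varepsilon=a\alpha/q$. By Lemma~\ref{lem-annular}(3), we may use
\eqref{piece} at $O$ with $\beta=\infty$ and at $D$ with $\beta=1$. This gives
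\[
h_k\lesssim2^{k\varepsilon},\qquad
\int h_k^2\,\rd\mu\lesssim2^{-k\varepsilon(q-2)}\Tr\gamma_k.
\]
Hence $H=\sum_k2^{k\varepsilon(q-2)}h_k^2$ satisfies $\int H\,\rd\mu\lesssim L$.
Since $q>2$,
\[
\|\rho(t)\|_\infty^{1/2}\le\sum_kh_k(t)
\lesssim\sum_k\min\{2^{k\varepsilon},\,2^{-k\varepsilon(q-2)/2}H(t)^{1/2}\}\lesssim H(t)^{1/q}.
\]
Thus $\|\rho\|_Z\lesssim L^{2/q}$.

A general $\gamma$ equals $\sum_L(n_L-n_{L+1})Q_L$, where $Q_L$ is the
projection onto the span of $f_1,\dots,f_L$. The triangle inequality and
summation by parts give
\[
\|\rho\|_Z\lesssim\sum_L(n_L-n_{L+1})L^{2/q}\le\|n\|_{\ell^{q/2,1}}.\qquad\qed
\]

\section{Proof of Theorem~\ref{thm-nec}}\label{sec-nec}

The two examples are operator versions of the phase-space and
time-translation constructions in \cite{FLLS,BHLNS,BLN,FLL}. Constants may now
depend on $\mu$. Let $N=2^k$ be large, write
$\rho=\rho(U\Psi(D)^{-s},\gamma)$, and recall that $d-2s=2d/r+2a\alpha/q$.

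\subsection{Proof of Theorem~\ref{thm-nec}(1)}
Let $K_t$ be the convolution kernel of $U(t)\Psi(D)^{-s}P_k$. By Plancherel's
theorem, uniformly for $t\in\supp\mu$,
\[
\|K_t\|_2^2\sim N^{d-2s},\qquad
\||x|K_t\|_2\lesssim(|t|N^{a-1}+N^{-1})\|K_t\|_2\lesssim N^{a-1}\|K_t\|_2.
\]
So if $R$ is a large constant times $N^{a-1}$, at least half of
$\int|K_t|^2$ comes from $|x|\le R$. Take $\gamma=P_k\ind_{\{|x|\le2R\}}P_k$.
Then $0\le\gamma\le1$ and $\Tr\gamma\sim(NR)^d$, whence
$\|\gamma\|_{\Sch^\beta}\lesssim N^{ad/\beta}$. On the other hand,
\[
\rho(t,x)=\int_{|y|\le2R}|K_t(x-y)|^2\,\rd y\gtrsim N^{d-2s},\qquad t\in\supp\mu,\quad|x|\le R.
\]
Thus \eqref{main} forces $N^{d-2s}R^{2d/r}\lesssim N^{ad/\beta}$. Letting
$N\to\infty$ gives $2d/r+2\alpha/q\le d/\beta$, which is
$\beta\le\beta_{d/2}(Z)$.

\subsection{Proof of Theorem~\ref{thm-nec}(2)}
Let $\delta=N^{-a}$, and let $t_1<\dots<t_L$ be a maximal $\delta$-separated
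subset of $\supp\mu$. By \eqref{frostman} and \eqref{lower},
$L\sim\delta^{-\alpha}$. Put
\[
\widehat g_i(\xi)=N^{-d/2}e^{-it_i\phi(\xi)}\psi(\Psi(\xi)/N),\qquad
\gamma=\sum_{i=1}^L|g_i\rangle\langle g_i|.
\]
Two radial integrations by parts give
$|\langle g_i,g_j\rangle|\lesssim(1+|t_i-t_j|/\delta)^{-2}\le(1+|i-j|)^{-2}$.
By Schur's test $\|\gamma\|\lesssim1$, and so
$\|\gamma\|_{\Sch^\beta}\lesssim L^{1/\beta}\sim N^{a\alpha/\beta}$.

If $|t-t_i|<c\delta$ and $|x|<c/N$ with $c$ small, then the phase
$x\cdot\xi+(t-t_i)\phi(\xi)$ is small on the support of $\widehat g_i$. Hence
\[
\rho(t,x)\ge|U(t)\Psi(D)^{-s}g_i(x)|^2\gtrsim N^{d-2s}.
\]
By \eqref{lower}, the set of such times has $\mu$-measure
$\gtrsim L\delta^\alpha\sim1$. Therefore \eqref{main} forces
$N^{2a\alpha/q}=N^{d-2s-2d/r}\lesssim N^{a\alpha/\beta}$, and $\beta\le q/2$
follows.\qed

\end{document}
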